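\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cO{\mathcal{O}}

\title{A short proof of the structure theorem for delta-graphic matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lee and Oum proved that the connected matroids whose bases form graphic delta-matroids are exactly the connected generalized wheels.
We give a short, self-contained proof.
It derives the structure of the underlying graft from the fact that all bases of a matroid have the same size, and it needs neither excluded minors nor tree decompositions.
\end{abstract}

\section{Introduction}
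Delta-matroids, due to Bouchet~\cite{Bouchet}, relax the base exchange axiom of matroids so that feasible sets may differ in size.
Oum~\cite{Oum} constructed graphic delta-matroids from grafts, which are graphs with some vertices designated as terminals.
Lee and Oum~\cite{LO} called a matroid \emph{delta-graphic} if its bases are the feasible sets of a graphic delta-matroid, and they showed how to build all connected ones from wheels.

For $k\geq 2$, the \emph{wheel} $W_k$ consists of a cycle of length $k$, whose edges are the \emph{rim edges}, and one more vertex joined to each vertex of the cycle by a \emph{spoke}.
We keep these names for the edges of a minor of $W_k$.
A matroid is a \emph{generalized wheel} if it is isomorphic to
\[
M(W)\oplus_2 M_1\oplus_2\cdots\oplus_2 M_n \qquad (n\geq 0),
\]
where $W$ is a minor of a wheel, the basepoints are distinct edges of $W$, and $M_i$ is graphic when its basepoint is a rim edge and cographic when its basepoint is a spoke.

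\begin{theorem}[Lee and Oum~{\cite[Theorem 1.1]{LO}}]\label{thm:main}
Let $M$ be a connected matroid. Then $M$ is delta-graphic if and only if $M$ is a generalized wheel.
\end{theorem}

The only earlier proof that we know is the one in~\cite{LO}.
It translates Duchamp's excluded minors for twisted matroids~\cite{Duchamp} into three excluded grafts, develops cyclic decompositions to describe the grafts avoiding them, computes the matroids of these decompositions, and concludes through the canonical tree decompositions of Cunningham and Edmonds~\cite{CE}.

Our proof keeps track of the set by which the delta-matroid of the graft is twisted.
Color the edges in this set blue and the others red.
As all bases have the same size, the number of red edges minus the number of blue edges is the same in all feasible sets of the graft.
Two comparisons of feasible sets then show that the monochromatic components meet only in terminals and have at most two terminals each.
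There are only two colors, so these components are strung along a path or an even cycle.
One substitution rule turns them into $2$-sums and serves for both directions of the theorem.

The picture of a chain or ring of two-terminal pieces and its relation to wheels are due to Lee and Oum, and we point out the other ideas taken from~\cite{LO,Oum} where they occur.
We assume no result of those papers, only textbook facts about graphs and matroids.
Lee and Oum also bounded the size of the forbidden minors for delta-graphic matroids; that separate theorem is not treated here.

Section~\ref{sec:prelim} collects the definitions.
In Section~\ref{sec:graft}, we find the shape of the grafts that give connected matroids.
In Section~\ref{sec:str}, we compute their matroids and prove Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}
Our graphs are finite and have at least one vertex; loops and parallel edges are allowed.
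We identify a forest or a spanning tree of a graph $G$ with its edge set $F$. The \emph{components} of $F$ are those of the graph $(V(G),F)$.

Let $\cA$ be a family of subsets of a finite set $E$.
The \emph{twist} of $\cA$ by $X\subseteq E$ is $\cA\triangle X=\{A\triangle X: A\in\cA\}$, where $\triangle$ denotes the symmetric difference.
We say that $\cA$ \emph{splits} if $E$ has a partition into nonempty sets $E_1$, $E_2$ such that $\cA=\{A_1\cup A_2: A_1\in\cA_1,\ A_2\in\cA_2\}$ for some families $\cA_i$ of subsets of $E_i$.
If a family splits, then so do its twists.

\subsection{Matroids}
We follow Oxley~\cite{Oxley}.
We write $\cB(M)$ for the family of bases of a matroid $M$, so that $\cB(M^*)=\cB(M)\triangle E(M)$.
The cycle matroid of a graph $G$ is $M(G)$, and its dual is $M^*(G)$.
Every graphic matroid is the cycle matroid of a connected graph.
A matroid $M$ is \emph{connected} if $\cB(M)$ does not split or, equivalently, if every two distinct elements lie in a common circuit.

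Suppose that matroids $M_1$, $M_2$ share exactly one element $e$, which is not a loop or a coloop in either of them.
Their \emph{$2$-sum} $M_1\oplus_2M_2$, with \emph{basepoint} $e$, has ground set $(E(M_1)\cup E(M_2))-\{e\}$.
Its circuits are the circuits of $M_1$ or $M_2$ avoiding $e$, and the sets $(C_1\cup C_2)-\{e\}$ where $C_i$ is a circuit of $M_i$ containing $e$.
As in~\cite{LO}, a part may have just two elements.
For families $\cA_1$, $\cA_2$ whose ground sets share only $e$, let
\[
\cA_1\oplus_2\cA_2=\{(A_1\cup A_2)-\{e\}: A_1\in\cA_1,\ A_2\in\cA_2,\ e\in A_1\triangle A_2\}.
\]
The next lemma is well known, and we prove it for completeness.

\begin{lemma}\label{lem:bases}
For every $2$-sum, $\cB(M_1\oplus_2M_2)=\cB(M_1)\oplus_2\cB(M_2)$.
Moreover, an element of $E(M_1)-\{e\}$ that is not a loop or a coloop of $M_1$ is not a loop or a coloop of $M_1\oplus_2M_2$.
\end{lemma}
\begin{proof}
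Let $I_i\subseteq E(M_i)-\{e\}$ for $i=1,2$.
By definition, $I_1\cup I_2$ is independent in $M_1\oplus_2M_2$ if and only if $I_i$ is independent in $M_i$ for both $i$, and $I_i\cup\{e\}$ is independent in $M_i$ for at least one $i$.
As $e$ is not a coloop, every independent set of $M_i$ avoiding $e$ extends to a base avoiding $e$.
So the independent sets of $M_1\oplus_2M_2$ are exactly the subsets of members of $\cB(M_1)\oplus_2\cB(M_2)$.
These members have equal size, and hence they are the bases.
The second statement follows because $M_2$ has bases with and without $e$, so that every base of $M_1$ occurs in the formula.
\end{proof}

\subsection{Graphic delta-matroids}
A \emph{graft} $(G,T)$ consists of a graph $G$ and a set $T\subseteq V(G)$ of \emph{terminals}.
A forest of $G$ is \emph{feasible} if each of its components either has an odd number of terminals or spans a component of $G$ having no terminals.
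The \emph{graphic delta-matroids} of Oum~\cite{Oum} are the twists of the families of feasible forests of grafts.
Thus a matroid $M$ is delta-graphic precisely when $\cB(M)$ is a twist of the family of feasible forests of a graft $(G,T)$ with $E(G)=E(M)$.

\section{Delta-graphic matroids and colored grafts}\label{sec:graft}
An \emph{odd forest} of a graft $(G,T)$ is a forest in which every component has an odd number of terminals.
Let $\cO(G,T)$ be the family of odd forests.
A \emph{colored graft} $(G,T,X)$ is a graft together with a set $X\subseteq E(G)$ of \emph{blue} edges; the other edges are \emph{red}.
It \emph{represents} a matroid $M$ on $E(G)$ if
\[
\cB(M)=\cO(G,T)\triangle X.
\]
In that case an odd forest exists, so every component of $G$ has a terminal.
Note also that an edge is a loop or a coloop of $M$ if and only if it lies in all odd forests or in none.

\begin{lemma}\label{lem:rep}
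A matroid is delta-graphic if and only if some colored graft represents it.
\end{lemma}
\begin{proof}
If every component of $G$ has a terminal, then the feasible forests of $(G,T)$ are the odd forests.
If a component has no terminal, then we may make one of its vertices a terminal without changing the feasible forests, since either way the condition on that component is that the forest restricts to a spanning tree of it.
\end{proof}

For a graft $(G,T)$ with a terminal in every component, let $G/T$ be the connected graph obtained by identifying all terminals to a single vertex, keeping all edges.
The spanning trees of $G/T$ are the forests of $G$ with exactly one terminal in each component.
In particular, they are odd forests.
The following lemma is the main step of our proof.

\begin{lemma}\label{lem:count}
If $(G,T,X)$ represents a matroid, then the following hold.
\begin{enumerate}[label=\rm(\arabic*)]
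\item Every cycle of $G/T$ is monochromatic.
\item Every monochromatic connected subgraph of $G$ has at most two terminals.
\end{enumerate}
\end{lemma}
\begin{proof}
Give red edges weight $1$ and blue edges weight $-1$.
The weight of a set $F$ of edges is $|F\triangle X|-|X|$.
Since all bases have the same size, all odd forests have the same weight.

(1) Let $e$, $f$ be distinct edges of a cycle $C$ of $G/T$.
Extend $E(C)-\{f\}$ to a spanning tree $F$ of $G/T$.
Then $(F-\{e\})\cup\{f\}$ is also a spanning tree of $G/T$, and so $e$ and $f$ have the same weight.

(2) Suppose not.
By growing a tree one vertex at a time, we find a monochromatic tree in $G$ with exactly three terminals.
Delete two of its edges $e$, $f$ so as to leave three trees with one terminal each.
The edges of these trees form a forest of $G/T$, which extends to a spanning tree $F$ of $G/T$.
In $G$, the three trees lie in different components of $F$, and $e$, $f$ join these components into one tree with three terminals.
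So $F$ and $F\cup\{e,f\}$ are odd forests whose weights differ by $2$, a contradiction.
\end{proof}

A \emph{bead} of a colored graft is a component of the subgraph formed by the edges of one color and their ends.
Every edge is in exactly one bead, and distinct beads of the same color are vertex-disjoint.
A path or a cycle is \emph{alternating} if any two consecutive edges have different colors.
The next proposition takes the place of the cyclic decompositions of~\cite[Section 3]{LO}.

\begin{proposition}\label{prop:beads}
Let $M$ be a connected matroid that is neither graphic nor cographic, and let $(G,T,X)$ be a colored graft without isolated vertices that represents $M$. Then the following hold.
\begin{enumerate}[label=\rm(B\arabic*)]
\item\label{b1} Distinct beads share only terminals.
\item\label{b2} Every bead has exactly two terminals.
\item\label{b3} Replacing each bead by one edge of its color between its two terminals gives an alternating path or cycle with vertex set $T$, and $|T|\geq 3$.
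\end{enumerate}
\end{proposition}
\begin{proof}
Since $M$ is connected, $\cO(G,T)$ does not split.
Hence $G$ is connected. Furthermore,
\begin{itemize}
\item[$(*)$] $G$ is not the union of two edge-disjoint subgraphs $G'$, $G''$, each having an edge, such that $|V(G')\cap V(G'')|=1$ and $T\subseteq V(G'')$.
\end{itemize}
Indeed, otherwise the odd forests of $(G,T)$ would be exactly the unions of a spanning tree of $G'$ with an odd forest of $(G'',T)$, and $\cO(G,T)$ would split.
(Compare the $T$-cutvertices of~\cite[Section 4]{LO}.)

Suppose that $|T|\leq 2$.
Then every component of an odd forest has exactly one terminal, so $\cO(G,T)=\cB(M(G/T))$, as observed in~\cite[Lemma 3.3]{LO}.
Thus $M(G/T)$ is connected, and all edges have the same color by Lemma~\ref{lem:count}(1).
Then $M$ is $M(G/T)$ or its dual, contrary to the hypothesis.
So $|T|\geq 3$.

If \ref{b1} fails, then some vertex $v\notin T$ is incident with a red edge $e$ and a blue edge $f$.
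By Lemma~\ref{lem:count}(1), no cycle of $G/T$ contains both.
So one of them is a loop, or they lead to different components of $(G/T)\setminus v$.
In either case, $G/T$ is the union of two edge-disjoint subgraphs meeting only in $v$, one containing $e$ and the other containing $f$.
One of these subgraphs avoids the vertex obtained from $T$, and taking it as $G'$ contradicts~$(*)$.
This proves \ref{b1}.

By Lemma~\ref{lem:count}(2), a bead has at most two terminals, and in particular there is more than one bead.
Since $G$ is connected, each bead meets the union of the others, and by \ref{b1} it does so only in terminals.
A bead with just one terminal would therefore contradict~$(*)$.
This proves \ref{b2}.

The graph in \ref{b3} is connected and loopless, and each of its vertices is incident with at most one edge of each color.
So it is an alternating path or cycle.
\end{proof}

\section{Structure of delta-graphic matroids}\label{sec:str}
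\subsection{Alternating cycles and paths}
We regard an alternating path or cycle as a colored graft in which every vertex is a terminal.
The next two lemmas give direct proofs of the cases of~\cite[Propositions 4.1 and 4.8]{LO} in which every piece is a single edge.

\begin{lemma}\label{lem:wheel}
For $k\geq 2$, an alternating cycle $C$ of length $2k$ represents $M(W_k)$, with the red edges as the rim edges and the blue edges as the spokes.
\end{lemma}
\begin{proof}
Walk around the rim of $W_k$, listing each rim edge as it is traversed and each spoke as its end is passed.
Identify this cyclic list with the edges of $C$ so that the spokes form the set $X$ of blue edges.
Let $F\subseteq E(C)$, $B=F\triangle X$, and $D=E(C)-F$.
Thus $D$ consists of the rim edges outside $B$ and the spokes in $B$.
Consider the condition that $D$ is nonempty and its colors alternate in the cyclic order.

The set $F$ is a forest of $C$ if and only if $D\neq\emptyset$.
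Its components are then the paths between each member of $D$ and the next, and such a path has an odd number of vertices exactly when these members differ in color.
So the condition says that $F$ is an odd forest.

The set $B$ is a spanning tree of $W_k$ if and only if it omits some rim edge and contains exactly one spoke to each of the paths into which the omitted edges cut the rim.
This means that $D$ has a red member, and has exactly one blue member between each red member and the next.
So the condition also says that $B$ is a spanning tree of $W_k$.
\end{proof}

\begin{lemma}\label{lem:path}
An alternating path or cycle $S$ with at least three vertices represents $M(W)$ for a minor $W$ of a wheel, with the red edges as the rim edges and the blue edges as the spokes.
Moreover, $M(W)$ has no loops and no coloops.
\end{lemma}
\begin{proof}
Choose an alternating cycle $C$ containing $S$, say of length $2k$.
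Let $R$ and $Y$ be the sets of red and blue edges of $C$ outside $S$, respectively.
The odd forests of $S$ are the odd forests of $C$ avoiding $R\cup Y$.
By Lemma~\ref{lem:wheel}, they correspond to the spanning trees of $W_k$ that contain $Y$ and avoid $R$.
Such a tree exists, namely the set of all spokes, and so $S$ represents $M(W_k\setminus R/Y)$.

The empty set is an odd forest of $S$, and each edge of $S$ lies in a three-vertex path, whose two edges also form an odd forest.
So no edge is a loop or a coloop of this matroid.
\end{proof}

\subsection{Substitutions and minors}
Let $e=uv$ be a non-loop edge of a colored graft $(G,T,X)$.
Let $H$ be a connected graph that has exactly $u$, $v$, and $e$ in common with $G$.
To \emph{substitute} $H$ for $e$ is to replace $G$ by $(G\cup H)\setminus e$, keeping the set of terminals and giving all new edges the color of $e$.
The two cases in the following proof are the attached and detached cases of~\cite[Section 4]{LO}.

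\begin{lemma}\label{lem:sub}
Suppose that $(G,T,X)$ represents $M$ and that $e$ is not a loop or a coloop in $M$ or in $M(H)$.
Then the colored graft obtained by substituting $H$ for $e$ represents $M\oplus_2M(H)$ if $e$ is red, and $M\oplus_2M^*(H)$ if $e$ is blue.
\end{lemma}
\begin{proof}
Let $(G',T,X')$ be the new colored graft, and let $F\subseteq E(G)-\{e\}$ and $K\subseteq E(H)-\{e\}$.
If $F\cup K\in\cO(G',T)$, then every component of the forest $(V(H),K)$ contains $u$ or $v$, since otherwise it would be a component of $F\cup K$ without terminals.
Hence $K$ or $K\cup\{e\}$ is a spanning tree of $H$.

Whenever $K$ is a spanning tree of $H$, it links $u$ to $v$ and brings no new terminals, so $F\cup K\in\cO(G',T)$ if and only if $F\cup\{e\}\in\cO(G,T)$.
Whenever $K\cup\{e\}$ is a spanning tree of $H$, the set $K$ just attaches two disjoint trees with no new terminals at $u$ and $v$, so $F\cup K\in\cO(G',T)$ if and only if $F\in\cO(G,T)$.
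Therefore
\[
\cO(G',T)=\cO(G,T)\oplus_2\cB(M(H)).
\]
Let $Y=\emptyset$ if $e$ is red and $Y=E(H)$ if $e$ is blue, so that $X'=(X\cup Y)-\{e\}$.
As $e$ is in both or neither of $X$ and $Y$, twisting the two families on the right by $X$ and $Y$ does not affect the condition $e\in A_1\triangle A_2$ in the definition of $\oplus_2$.
Thus
\[
\cO(G',T)\triangle X'=\cB(M)\oplus_2\bigl(\cB(M(H))\triangle Y\bigr),
\]
and Lemma~\ref{lem:bases} completes the proof.
\end{proof}

The last lemma uses Oum's minor operations on grafts~\cite{Oum}; compare~\cite[Lemma 3.2]{LO}.

\begin{lemma}\label{lem:minor}
If $(G,T,X)$ represents $M$, then every minor of $M$ is represented by a colored graft in which each remaining element keeps its color.
\end{lemma}
\begin{proof}
It suffices to treat a minor $N$ obtained by deleting or contracting one element $e$.
Then $\cB(N)$ is $\{B\in\cB(M):e\notin B\}$ or $\{B-\{e\}:e\in B\in\cB(M)\}$.
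So $\cB(N)$ is the twist by $X-\{e\}$ of one of the families
\[
\{F\in\cO(G,T):e\notin F\}\quad\text{and}\quad\{F-\{e\}:e\in F\in\cO(G,T)\}.
\]
The first is $\cO(G\setminus e,T)$.
If the second is nonempty, then $e$ is not a loop of $G$ and the family is $\cO(G/e,T')$, where $T'$ agrees with $T$ on the old vertices and contains the new vertex if and only if exactly one end of $e$ is in $T$.
\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $M=M(W)\oplus_2M_1\oplus_2\cdots\oplus_2M_n$ is a generalized wheel with basepoints $e_1,\ldots,e_n$.
By Lemmas~\ref{lem:wheel} and~\ref{lem:minor}, $M(W)$ is represented by a colored graft in which the rim edges are red and the spokes are blue.
Choose a connected graph $H_i$ such that $M_i=M(H_i)$ if $e_i$ is red and $M_i=M^*(H_i)$ if $e_i$ is blue.
Substitute $H_i$ for $e_i$ for $i=1,\ldots,n$ in turn.
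This is possible after renaming the vertices of $H_i$: being a basepoint, $e_i$ is not a loop of $H_i$, and it lies in an odd forest of the current graft and so is not a loop there either.
By Lemma~\ref{lem:sub}, the resulting colored graft represents $M$.
So $M$ is delta-graphic by Lemma~\ref{lem:rep}.

Conversely, let $M$ be a connected delta-graphic matroid.
If $|E(M)|\leq 1$, then $M$ is the cycle matroid of a minor of a wheel, so assume that $|E(M)|\geq 2$.
Then $M$ has no loops and no coloops.
A wheel has a minor consisting of a rim edge and a spoke in parallel, and a $2$-sum with its cycle matroid only renames the basepoint.
Using the rim edge or the spoke as the basepoint, we see that $M$ is a generalized wheel if it is graphic or cographic.

So assume that $M$ is neither.
By Lemma~\ref{lem:rep}, some colored graft $(G,T,X)$ represents $M$, and we may delete its isolated vertices.
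Apply Proposition~\ref{prop:beads}.
Let $G_1,\ldots,G_n$ be the beads, let $S$ be the alternating path or cycle in \ref{b3}, and let $e_i$ be the edge of $S$ that replaces $G_i$.
By Lemma~\ref{lem:path}, $S$ represents a matroid $M(W)$ without loops or coloops, where $W$ is a minor of a wheel whose rim edges are red and whose spokes are blue.

Let $H_i$ be obtained from $G_i$ by adding $e_i$.
Since $G_i$ is connected and $e_i$ has distinct ends, $e_i$ is not a loop or a coloop of $M(H_i)$.
By \ref{b1} and \ref{b2}, substituting $H_1,\ldots,H_n$ for $e_1,\ldots,e_n$ turns $S$ into $(G,T,X)$.
Lemma~\ref{lem:sub} applies at each step, because by Lemma~\ref{lem:bases} no remaining edge of $S$ becomes a loop or a coloop.
Hence
\[
M=M(W)\oplus_2M_1\oplus_2\cdots\oplus_2M_n,
\]
where $M_i=M(H_i)$ if $e_i$ is a rim edge and $M_i=M^*(H_i)$ if $e_i$ is a spoke.
So $M$ is a generalized wheel.
\end{proof}

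\end{document}
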